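\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\DD}{{\mathbb D}}
\newcommand{\TT}{{\mathbb T}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\Pol}{{\mathcal P}}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Sharp decay of optimal norms]{Cyclicity in Dirichlet-type spaces on the
bidisk: a short proof of the sharp decay rates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Cyclicity, Dirichlet-type spaces, optimal approximation, root-power transform.}
\subjclass[2020]{Primary: 32A37. Secondary: 41A10, 47A16.}

\begin{abstract}
Let $F$ be holomorphic near the closed unit disk and zero-free in the open disk,
and let $f=F(z_1^Mz_2^N)$. B\'en\'eteau, Condori, Liaw, Seco, and Sola found the
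sharp rate at which polynomial multiples of $f$ approach $1$ in the
Dirichlet-type spaces of the bidisk. We give a short proof of their theorem which
includes the one-variable result behind it. The upper bound comes from averaging
the polynomials $\prod_i(1-(z/\zeta_i)^k)$ over $k$, where the $\zeta_i$ are the
boundary zeros of $F$. This treats all zeros at once, whatever their
multiplicities. The lower bound comes from one identity between Taylor
polynomials. The rates for separable functions follow as well.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Dirichlet-type spaces on the disk and bidisk}
Let $\DD$ be the open unit disk and $\TT$ its boundary. For real $\gamma$ and
$\alpha$, the {\it Dirichlet-type spaces} $D_\gamma$ and $\mathfrak{D}_\alpha$
are the Hilbert spaces of holomorphic functions $v=\sum v_kz^k$ on $\DD$ and
$f=\sum a_{k,l}z_1^kz_2^l$ on $\DD^2$, respectively, with finite norms
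\[
\|v\|_{D_\gamma}^2=\sum_{k\ge0}(k+1)^\gamma|v_k|^2,\qquad
\|f\|_\alpha^2=\sum_{k,l\ge0}(k+1)^\alpha(l+1)^\alpha|a_{k,l}|^2 .
\]
The parameters $-1$, $0$, $1$ give the Bergman, Hardy, and Dirichlet spaces. In
each space the monomials form an orthogonal basis, and multiplication by a
polynomial is bounded.

\subsection{Cyclic functions and optimal norms}
A function $f\in\mathfrak{D}_\alpha$ is {\it cyclic} if its polynomial multiples
are dense. Write $\Pol_n$ for the one-variable polynomials of degree at most $n$,
and $\mathfrak{P}_n$ for the two-variable polynomials of degree at most $n$ in
each variable. Cyclicity of $f$ amounts to the convergence to zero of the
{\it optimal norms}
\[
\dist_{\mathfrak{D}_\alpha}(1,f\cdot\mathfrak{P}_n)
=\min_{p\in\mathfrak{P}_n}\|pf-1\|_\alpha .
\]
We measure their decay by the sums
\[
\sigma_\gamma(n)=\sum_{k=1}^nk^{-\gamma},\qquad n\ge1 .
\]
For $\gamma\le1$, comparison with an integral gives
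$\sigma_\gamma(n)\asymp\varphi_\gamma(n+1)$, where
$\varphi_\gamma(s)=s^{1-\gamma}$ for $\gamma<1$ and $\varphi_1(s)=\log^+s$ are the
rate functions of \cite{BCLSS1,BCLSS2}. For $\gamma>1$ we have
$\sigma_\gamma(n)\asymp1$. Here $\asymp$ means that the ratio stays between two
positive constants. In all cases $\sigma_\gamma$ grows at most polynomially, and
\begin{equation}\label{doubling}
m\asymp n\quad\text{implies}\quad\sigma_\gamma(m)\asymp\sigma_\gamma(n).
\end{equation}

\subsection{Overview of results}
The main theorem of \cite{BCLSS2}, Theorem 3.1 there, gives the order of the
optimal norms for functions $F(z_1^Mz_2^N)$. It is deduced from a one-variable
theorem of \cite{BCLSS1}: if $\gamma\le1$, and $F$ is holomorphic near
$\overline{\DD}$ and zero-free in $\DD$, then
$\dist^2_{D_\gamma}(1,F\cdot\Pol_n)=O(1/\varphi_\gamma(n+1))$, and this order is
exact when $F$ has a zero on $\TT$. The deduction is short. The difficulty lies in
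the one-variable theorem, which we shall prove rather than quote.

The proofs of that theorem known to us proceed in stages. In \cite{BCLSS1}, the
function $1-z$ is treated first. Polynomials with simple zeros come next, by way
of partial fractions, Riesz-type means of $1/F$, and a cancellation estimate for
their coefficients. Further steps then reach multiple zeros and general $F$.
Fricain, Mashreghi, and Seco \cite{FMS} gave a very short argument for $1-z$, and
B\'en\'eteau, Manolaki, and Seco \cite{BMS} approached simple zeros, and a single
multiple zero, through Gram and Hilbert-type matrices. Seco and T\'ellez \cite{ST}
obtained the rates for arbitrary multiplicities, also in weighted $\ell^p$ spaces.
They raise the approximants for simple zeros to a power, and control the result by
induction, using uniform bounds in the Wiener algebra and a product inequality
due to Cheng.

In Section \ref{mainsection} we replace these stages by one formula. If
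$\zeta_1,\dots,\zeta_d$ are the zeros of $F$ on $\TT$, listed with multiplicity,
then each of the polynomials
\[
Q_k(z)=\prod_{i=1}^d\bigl(1-(z/\zeta_i)^k\bigr),\qquad k=1,2,\dots,
\]
vanishes at these points to at least the same order as $F$. Moreover, $Q_k-1$ has
bounded coefficients and involves only the monomials $z^k,z^{2k},\dots,z^{dk}$.
Orthogonality therefore makes an average of the $Q_k$ close to $1$. No induction,
matrix inversion, product inequality, or multiplier theory is needed. The tools
are the triangle inequality, the Cauchy--Schwarz inequality, and Cauchy's
estimates.

Several ingredients are borrowed. The passage to one variable (Lemma
\ref{restriction}) is the argument of \cite{BCLSS2}. The weights $k^{-\gamma}$,
and the use of Cauchy--Schwarz at a boundary zero, appear in \cite{FMS} for $1-z$;
the latter is applied to polynomials in \cite{ST}. Raising all roots to the $k$th
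power is the classical Dandelin--Graeffe transform (see \cite{MZ}), and is close
in spirit to Tur\'an's method of power sums \cite{Tur}. When all $\zeta_i$ equal
$1$, we are averaging $d$th order differences over their step, as in Stechkin's
proof of Jackson's theorem (see \cite[Chapter 7]{DL}). Our contribution is the use
of such averages for optimal norms, which we have not found in the literature,
together with a lower bound argument that applies directly to non-polynomial $F$.

Section \ref{separablesection} recovers the other sharp estimate of
\cite{BCLSS2}, for separable functions, in a slightly stronger form. Section
\ref{lastsection} contains some remarks on the construction.

\section{Sharp decay of norms for functions of a monomial}\label{mainsection}

\subsection{The functions $F(z_1^Mz_2^N)$}
Fix $\alpha\in\RR$ and integers $M\ge1$ and $N\ge0$, and put
\[
w=z_1^Mz_2^N,\qquad
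\gamma=\begin{cases}2\alpha&\text{if }N\ge1,\\ \alpha&\text{if }N=0.\end{cases}
\]

\begin{thm}\label{main}
Let $F$ be holomorphic in a neighborhood of $\overline{\DD}$, with no zeros in
$\DD$, and let $f=F(w)$. There is a constant $C=C(\alpha,F,M,N)$ such that
\begin{equation}\label{upper}
\dist^2_{\mathfrak{D}_\alpha}(1,f\cdot\mathfrak{P}_n)\le\frac{C}{\sigma_\gamma(n)},
\qquad n\ge1 .
\end{equation}
If $F$ has a zero on $\TT$, there is also a constant $c=c(\alpha,F,M,N)>0$ such that
\begin{equation}\label{lower}
\dist^2_{\mathfrak{D}_\alpha}(1,f\cdot\mathfrak{P}_n)\ge\frac{c}{\sigma_\gamma(n)},
\qquad n\ge1 .
\end{equation}
In particular, $f$ is cyclic in $\mathfrak{D}_\alpha$ if $\gamma\le1$, and it is
not cyclic if $\gamma>1$ and $F$ has a zero on $\TT$.
\end{thm}

\begin{rem}
In the notation of \cite{BCLSS2}, the case $N\ge1$ is that of
$f\in\mathcal{J}_{\alpha,M,N}$, with $F=R(f)$ and rate $1/\varphi_{2\alpha}(n+1)$.
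The case $(M,N)=(1,0)$ is that of $f\in\mathcal{I}_\alpha$, with rate
$1/\varphi_\alpha(n+1)$. Theorem \ref{main} thus contains all of
\cite[Theorem 3.1]{BCLSS2}. In the 2013 preprint, that statement omits the squares
on the distances and the constant in the upper bound, and leaves implicit the
range $\gamma\le1$ in which $\varphi_\gamma$ is defined. We state it in the form
that is proved there. By \eqref{lower}, neither the square in the upper bound nor
the restriction on $\gamma$ for cyclicity can be dropped.
\end{rem}

\subsection{Restriction to one variable}

\begin{lem}\label{restriction}
With $F$ and $f$ as above and $\nu=\lfloor n/\max\{M,N\}\rfloor$, we have
\[
\dist_{\mathfrak{D}_\alpha}(1,f\cdot\mathfrak{P}_n)\asymp\dist_{D_\gamma}(1,F\cdot\Pol_\nu).
\]
\end{lem}

\begin{proof}
Write $p\in\mathfrak{P}_n$ as $q(w)+s$, where $q\in\Pol_\nu$ and no monomial of $s$
is a power of $w$. Then no monomial of $sf$ is a power of $w$, so $sf$ is
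orthogonal to $q(w)f-1$. Hence $\|pf-1\|_\alpha\ge\|(qF-1)(w)\|_\alpha$, with
equality when $s=0$. Finally, $\|v(w)\|_\alpha\asymp\|v\|_{D_\gamma}$ for all
$v\in D_\gamma$, because $(Mk+1)^\alpha(Nk+1)^\alpha\asymp(k+1)^\gamma$.
\end{proof}

\subsection{Averages of root-power transforms}
Given $d\ge0$ points $\zeta_1,\dots,\zeta_d$ with $|\zeta_i|\ge1$, not necessarily
distinct, set
\[
Q_k(z)=\prod_{i=1}^d\bigl(1-(z/\zeta_i)^k\bigr),\qquad
A_m=\frac1{\sigma_\gamma(m)}\sum_{k=1}^mk^{-\gamma}Q_k .
\]

\begin{lem}\label{average}
The polynomial $A_m$ has degree at most $dm$, is divisible by $Q_1$, and satisfies
$|A_m(z)|\le2^d|z|^{dm}$ for $|z|\ge1$. Moreover,
\begin{equation}\label{key}
\|A_m-1\|^2_{D_\gamma}\le\frac{4^d(d+1)^{|\gamma|}}{\sigma_\gamma(m)} .
\end{equation}
\end{lem}

\begin{proof}
Since $1-t$ divides $1-t^k$, the first three properties hold for
$Q_1,\dots,Q_m$, and hence for their convex combination $A_m$. Expanding the
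product gives $Q_k=1+\sum_{j=1}^dc_{j,k}z^{jk}$ with $|c_{j,k}|\le\binom dj$, so
\[
A_m-1=\frac1{\sigma_\gamma(m)}\sum_{j=1}^d
\Bigl(\sum_{k=1}^mk^{-\gamma}c_{j,k}z^{jk}\Bigr).
\]
For fixed $j$, the monomials $z^{jk}$ are orthogonal, and $k\le jk+1\le(d+1)k$.
The squared norm of the inner sum is therefore
\[
\sum_{k=1}^mk^{-2\gamma}|c_{j,k}|^2(jk+1)^\gamma
\le\binom dj^2(d+1)^{|\gamma|}\sigma_\gamma(m).
\]
The triangle inequality in $j$ now gives \eqref{key}.
\end{proof}

\subsection{Sharpness of norm decay}

\begin{proof}[Proof of Theorem \ref{main}]
The optimal norms are non-increasing and at most $1$, so only large $n$ matter. By
Lemma \ref{restriction} and \eqref{doubling}, it suffices to compare
$\dist^2_{D_\gamma}(1,F\cdot\Pol_\nu)$ with $1/\sigma_\gamma(\nu)$ for large $\nu$.

Let $\zeta_1,\dots,\zeta_d$ be the zeros of $F$ on $\TT$, listed with
multiplicity. Then $H=Q_1/F=\sum H_jz^j$ is holomorphic and zero-free near
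$\overline{\DD}$. Let $T_mv$ denote the Taylor polynomial of $v$ of order $m$.

\smallskip
{\it Upper bound.} Let $m=\lfloor\nu/(d+1)\rfloor$ and take
\[
q=\frac{A_m}{Q_1}\,T_mH\in\Pol_\nu,\qquad\text{so that}\qquad
qF-A_m=\frac{A_m}{H}\,(T_mH-H).
\]
Fix $r>1$ such that $H$ is holomorphic and zero-free near $\{|z|\le r^{d+2}\}$. On
the circle $|z|=r$, Cauchy's estimates give $T_mH-H=O(r^{-(d+1)m})$, while
$|A_m|\le2^dr^{dm}$. Thus $qF-A_m=O(r^{-m})$ on this circle. Its $k$th Taylor
coefficient is then $O(r^{-m-k})$, uniformly in $m$ and $k$, and so its
$D_\gamma$-norm is $O(r^{-m})$. By \eqref{key} and \eqref{doubling},
\[
\|qF-1\|_{D_\gamma}\le\|A_m-1\|_{D_\gamma}+O(r^{-m})
=O\bigl(\sigma_\gamma(\nu)^{-1/2}\bigr).
\]

\smallskip
{\it Lower bound.} Suppose $d\ge1$. Let $q\in\Pol_\nu$ be arbitrary, and put
$u=1-qF=\sum u_kz^k$ and $L=\nu+d$. Then $H-uH=qQ_1$ is a polynomial of degree at
most $L$ that vanishes at $\zeta_1$. Applying $T_L$ and evaluating at $\zeta_1$,
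we obtain
\[
(T_LH)(\zeta_1)=\bigl(T_L(uH)\bigr)(\zeta_1)=\sum_{j+k\le L}H_ju_k\zeta_1^{j+k}.
\]
Hence, by Cauchy--Schwarz,
\[
|(T_LH)(\zeta_1)|\le\sum_{j=0}^\infty|H_j|\,\sum_{k=0}^L|u_k|
\le\Bigl(\sum_{j=0}^\infty|H_j|\Bigr)\sigma_\gamma(L+1)^{1/2}\,\|u\|_{D_\gamma}.
\]
The series $\sum|H_j|$ converges. The left-hand side does not depend on $q$, and
tends to $|H(\zeta_1)|>0$ as $\nu\to\infty$. Since
$\sigma_\gamma(L+1)\asymp\sigma_\gamma(\nu)$, the lower bound follows.

The assertions about cyclicity hold because $\sigma_\gamma(n)\to\infty$ exactly
when $\gamma\le1$.
\end{proof}

\section{Separable functions}\label{separablesection}

The next statement contains \cite[Theorem 2.6]{BCLSS2}. The lower bound is proved
there when exactly one of the two factors has a zero on $\TT$; here both may.

\begin{thm}\label{separable}
Let $\alpha\in\RR$, let $g$ and $h$ be holomorphic near $\overline{\DD}$ and
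zero-free in $\DD$, and let $f(z_1,z_2)=g(z_1)h(z_2)$. Then
$\dist^2_{\mathfrak{D}_\alpha}(1,f\cdot\mathfrak{P}_n)=O(1/\sigma_\alpha(n))$. If
$g$ or $h$ has a zero on $\TT$, then
$\dist^2_{\mathfrak{D}_\alpha}(1,f\cdot\mathfrak{P}_n)\asymp1/\sigma_\alpha(n)$.
\end{thm}

\begin{proof}
Let $u$ and $v$ be the orthogonal projections of $1$ onto $g\cdot\Pol_n$ and
$h\cdot\Pol_n$ in $D_\alpha$, and put $a=\|1-u\|^2_{D_\alpha}$ and
$b=\|1-v\|^2_{D_\alpha}$. Inner products of separable functions factor, so for
$0\le k,l\le n$,
\[
\langle u(z_1)v(z_2),z_1^kz_2^lf\rangle_\alpha
=\langle1,z^kg\rangle_{D_\alpha}\langle1,z^lh\rangle_{D_\alpha}
=\langle1,z_1^kz_2^lf\rangle_\alpha .
\]
Thus $u(z_1)v(z_2)$ is the projection of $1$ onto $f\cdot\mathfrak{P}_n$, and the
Pythagorean theorem gives
\[
\dist^2_{\mathfrak{D}_\alpha}(1,f\cdot\mathfrak{P}_n)
=1-\|u\|_{D_\alpha}^2\|v\|_{D_\alpha}^2=1-(1-a)(1-b).
\]
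This number lies between $\max\{a,b\}$ and $a+b$. It remains to estimate $a$ and
$b$ by Theorem \ref{main} and Lemma \ref{restriction}, with $(M,N)=(1,0)$.
\end{proof}

\section{Concluding remarks and open problems}\label{lastsection}

For $Q_1=1-z$, our construction gives
\[
\frac{A_m}{Q_1}=\sum_{j=0}^{m-1}\Bigl(1-\frac{\sigma_\gamma(j)}{\sigma_\gamma(m)}\Bigr)z^j,
\qquad\sigma_\gamma(0)=0,
\]
a Riesz-type mean of the kind used in \cite{BCLSS1,FMS}. The quotients $A_m/Q_1$
extend these means to all polynomials without zeros in $\DD$. The constant in
\eqref{key} depends only on $d$ and $\gamma$, so it remains bounded when zeros
merge.

This uniformity allows Lemma \ref{average} to be applied on slices. Let $f$ be any
polynomial in two variables of total degree $d$, with $f(0,0)=1$ and no zeros in
$\DD^2$, and put
\[
B_m(z_1,z_2)=\frac1m\sum_{k=1}^m\ \prod_{\omega^k=1}f(\omega z_1,\omega z_2)
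\ \in\ f\cdot\mathfrak{P}_{dm}.
\]
For $\xi\in\TT^2$, the function $t\mapsto B_m(t\xi)$ is the polynomial $A_m$ built,
with $\gamma=0$, from the at most $d$ zeros of $t\mapsto f(t\xi)$. Integrating
\eqref{key} over $\xi\in\TT^2$ gives
\[
\dist^2_{\mathfrak{D}_0}(1,f\cdot\mathfrak{P}_{dm})\le\|B_m-1\|_0^2\le\frac{4^d}{m}.
\]
This is a quantitative form of the theorem of Neuwirth, Ginsberg, and Newman
\cite{NGN} that such polynomials are cyclic in the Hardy space. The example
$1-z_1z_2$ shows that the order $1/m$ cannot be improved in general.

The cyclic polynomials in $\mathfrak{D}_\alpha$ were characterized in
\cite{BKKLSS}. The corresponding question about rates is not settled by our
argument.

\begin{prob}
Determine the order of $\dist_{\mathfrak{D}_\alpha}(1,f\cdot\mathfrak{P}_n)$ for an
arbitrary polynomial $f$ without zeros in $\DD^2$.
\end{prob}

\end{document}
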